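# A short proof of the multiplication table theorem for polynomials over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meisner proved that the proportion of monic polynomials of degree $n$ over $\mathbb F_q$ with a divisor of degree $b\le n/2$ has order $b^{-\delta}(1+\log b)^{-3/2}$. We give a short, self-contained proof that uses no sieve and no estimates for uniform order statistics. It also proves the Eberhard–Ford–Green theorem on permutations fixing a $b$-set, and shows that the two proportions have ratio $1+O(1/q)$, uniformly in $n$ and $b$.

## 1. Introduction

Let $\mathcal M_n$ be the set of monic polynomials of degree $n$ in $\mathbb F_q[x]$. Let $H(n,b)$ be the set of those with a divisor of degree $b$, and put $h_q(n,b)=q^{-n}|H(n,b)|$. Let $i(n,b)$ be the proportion of permutations of $n$ letters that have an invariant set of size $b$. Write
$$\delta=1-\frac{1+\log\log 2}{\log 2}=0.086\ldots,\qquad \phi(b)=b^{-\delta}(1+\log b)^{-3/2}.$$
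All implied constants are absolute.

**Theorem.** *For every prime power $q$ and all integers $1\le b\le n/2$:*

- **(a)** $|H(n,b)|\asymp q^n\phi(b)$;
- **(b)** $i(n,b)\asymp\phi(b)$;
- **(c)** $i(n,b)\le h_q(n,b)\le(1+O(1/q))\,i(n,b)$.

In particular, the number of distinct products of two elements of $\mathcal M_n$ is $|H(2n,n)|\asymp q^{2n}\phi(n)$.

### Previous work

Part (a) is the main theorem of Meisner [M, Theorem 1.2], and part (b) is due to Eberhard, Ford and Green [EFG]. Both proofs adapt Ford's solution of Erdős's multiplication table problem [F1], in its simplified form [F2]. The simplest version of this argument that I know is the one for permutations in [EFG]. It consists of:

1. sieve estimates;
2. a reduction, using the sieve and mixed moment estimates, to the expected number of distinct subset sums of the cycle lengths;
3. a lower bound for this expectation, by a second moment and cyclic averaging;
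4. an upper bound, by comparison with the integral
$$\int_{0\le\xi_1\le\dots\le\xi_k\le1}\ \min_{0\le j\le k}2^{-j}\bigl(1+2^{v\xi_1}+\dots+2^{v\xi_j}\bigr)\,d\boldsymbol\xi .$$

The hardest step is to estimate this integral. Both [EFG] and [M] rely here on Ford's work on uniform order statistics. The 2026 papers of Schlitt [S] and of Ford, Gabdullin and Pratt [FGP] still use this integral or a variant. Green and Sawhney [GS] have obtained an asymptotic formula for $\lim_{n\to\infty}i(n,b)$, by a much longer argument using the theory of conditioned random walks.

### What is new

The main contribution is the proof. The proofs in [F2, EFG, M] list the factors in increasing order and track their sizes. We list them in reverse size-biased order and track the *partial sums* of their sizes. These partial sums are exactly the integer parts of the points of a Poisson process. This has three consequences.

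- Step 1 disappears, and step 2 takes two paragraphs.
- The sum inside the integral of step 4 is replaced by a single point of the process. The upper bound then follows from an elementary ballot inequality, which we prove in a few lines.
- The model does not depend on $q$, so there are no prime-counting error terms to control.

Part (c) is a by-product. It makes the limit $h_q(n,b)\to i(n,b)$ of [M, Theorem 1.4] uniform in $n$ and $b$.

Beyond elementary probability and the basic properties of Poisson processes, we use only Stirling's formula and the factorization of $x^{q^d}-x$.

### Borrowed ideas

Counting distinct subset sums, the doubling bound in §4.1, and the second moment with cyclic averaging in §4.2 are Ford's ideas [F1, F2, EFG]. The description of cycle lengths as gaps is Feller's coupling [Fe1]; see [A, NP] for its links with Poisson spacings and prime factorizations. The ballot inequality is a weak form of the cycle lemma [DM]. Splitting a walk at its maximum is classical [Fe2, Chapter XII], and walks with Poisson steps are also central in [GS].

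## 2. One random set

Throughout, $A$ denotes a finite set of nonnegative integers containing $0$. Its *gaps* are the differences between its consecutive elements, counted with multiplicity. Let $\Sigma(A)$ be the set of subset sums of the gaps, and put
$$w(A)=\prod_{a\in A,\ a>0}\frac1a .$$
The set $\Sigma(A)$ lies in $[0,\max A]$ and is symmetric under $s\mapsto\max A-s$. Hence
$$\Sigma(A\cup\{u\})=\Sigma(A)\cup\bigl(u-\Sigma(A)\bigr)\qquad(u>\max A).\tag{1}$$

Let $\Pi$ be a Poisson process on $[1,\infty)$ with intensity $dy/y$, and put
$$T=\{0\}\cup\{\lfloor y\rfloor:y\in\Pi\},\qquad T_m=T\cap[0,m).$$
The integers $t\ge1$ belong to $T$ independently, and $\mathbb P(t\notin T)=e^{-\log(1+1/t)}=t/(t+1)$. Therefore, for integers $m>\max A$,
$$\mathbb P(T_m=A)=w(A)\prod_{t=1}^{m-1}\frac t{t+1}=\frac{w(A)}m.\tag{2}$$

Let $h_q^*(n,b)$ be the proportion of elements of $\mathcal M_n$ that are squarefree and lie in $H(n,b)$.

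**Lemma 1.** *For $0<b<n$,*
$$h_q^*(n,b)\ \le\ i(n,b)=\mathbb P\bigl(b\in\Sigma(T_n\cup\{n\})\bigr)\ \le\ h_q(n,b).$$

*Proof.* For monic $Q$, put $\Lambda(Q)=\deg P$ if $Q$ is a positive power of a monic irreducible $P$, and $\Lambda(Q)=0$ otherwise. Then
$$\sum_{Q\mid F}\Lambda(Q)=\deg F,\qquad \sum_{Q\in\mathcal M_d}\Lambda(Q)=q^d\quad(d\ge1).$$
The second identity follows by taking degrees in $x^{q^d}-x=\prod_{\deg P\mid d}P$.

Take $F$ uniform in $\mathcal M_n$, and choose $Q\mid F$ with probability $\Lambda(Q)/n$. For $0\le m<n$ and $G\in\mathcal M_m$,
$$\mathbb P(F/Q=G)=q^{-n}\sum_{Q\in\mathcal M_{n-m}}\frac{\Lambda(Q)}n=\frac1{nq^m}.$$
So the degree of $F/Q$ is uniform in $\{0,\dots,n-1\}$, and given its degree, $F/Q$ is again uniform. Repeat with $F/Q$, and continue until the quotient is $1$.

A given sequence of degrees $n>m_1>\dots>m_r>0$ occurs with probability $1/(nm_1\cdots m_r)$. By (2), the set of degrees visited is distributed as $T_n\cup\{n\}$. Its gaps are the degrees of the prime powers removed, and the product of these prime powers is $F$.

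If $b$ is a subset sum of these gaps, then $F\in H(n,b)$. The converse holds when $F$ is squarefree, because the prime powers removed are then its irreducible factors. So the probability in the lemma lies between $h_q^*(n,b)$ and $h_q(n,b)$.

In a uniform permutation of $n$ letters, the cycle containing the least letter has length uniform in $\{1,\dots,n\}$. Given this cycle, the permutation of the other letters is uniform. Removing cycles one at a time therefore produces a set with the same distribution as before. Invariant sets are exactly unions of cycles, so the probability equals $i(n,b)$. ∎

## 3. Reduction to the number of subset sums

For $J\ge0$, define
$$\rho_J=2^{-J}\,\mathbb E\,|\Sigma(T_{2^J})|=4^{-J}\sum_{A\subseteq[0,2^J)}w(A)\,|\Sigma(A)|,$$
where the second equality is (2).

**Lemma 2.** *If $1\le b\le n/2$ and $2^K\le b<2^{K+1}$, then*
$$\frac{\rho_K}{16}\ \le\ i(n,b)\ \le\ 8\sum_{J>K}\rho_J .$$

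*Proof.* For $u>\max A$, let $\mathcal E(A,u)$ be the event $T_{u+1}=A\cup\{u\}$. By (2),
$$\mathbb P(\mathcal E(A,u))=\frac{w(A)}{u(u+1)}.$$

*Lower bound.* Take $A\subseteq[0,2^K)$ and $u\in b+\Sigma(A)$, so that $\max A<b\le u<2b\le n$. By (1), the event $\mathcal E(A,u)$ implies $b\in\Sigma(T_n\cup\{n\})$. These events are disjoint, since on $\mathcal E(A,u)$ we have $A=T_b$ and $u=\min(T\setminus T_b)$. Each has probability at least $4^{-K-2}w(A)$. Summing over $A$ and $u$ gives $\rho_K/16$.

*Upper bound.* Suppose $b\in\Sigma(T_n\cup\{n\})$. By (1), $c\in\Sigma(T_n)$ for some $c\in\{b,n-b\}$. Let $u$ be least with $c\in\Sigma(T_{u+1})$, and put $A=T_u$. Then $\mathcal E(A,u)$ holds, and (1) gives $u\in c+\Sigma(A)$. In particular $u\ge b$, so $2^{J-1}\le u<2^J$ for some $J>K$, and $A\subseteq[0,2^J)$. Given $c$, $J$ and $A$, there are at most $|\Sigma(A)|$ such $u$, and for each of them $\mathbb P(\mathcal E(A,u))\le4^{1-J}w(A)$. Summing over $c$, $J$ and $A$ gives the result. ∎

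## 4. The number of subset sums

Put $r_m=2^{-\delta m}(m+1)^{-3/2}$.

**Proposition 3.** *For all $J\ge0$ we have $\rho_J\asymp r_J$.*

Since $\rho_0=r_0=1$, assume $J\ge1$. Call $[2^{j-1},2^j)$ the $j$th *block*, and let $X_j$ be the number of points of $\Pi$ in it. The $X_j$ are independent Poisson variables with mean $\lambda=\log2$. Define the random walk
$$S_0=0,\qquad S_m=X_1+\dots+X_m-m .$$
For $m\ge1$ and $s\ge-m$,
$$\mathbb P(S_m=s)=2^{-m}\frac{(\lambda m)^{m+s}}{(m+s)!}.$$
Write $p_m=\mathbb P(S_m=0)$. The quantity $m^k/k!$ is maximal at $k=m$, and $e\lambda/2=2^{-\delta}$. With Stirling's formula, these facts give
$$\mathbb P(S_m=s)\le\lambda^sp_m\quad(s\in\mathbb Z),\qquad\qquad \frac{p_m}m\asymp r_m.\tag{3}$$

### 4.1. The upper bound

We first prove the ballot inequality: for integers $m,s\ge1$,
$$\mathbb P(S_1,\dots,S_m>0,\ S_m=s)\le\frac sm\,\mathbb P(S_m=s).\tag{4}$$
Place $m$ integers with sum $s$ around a circle. Call a position *good* if all $m$ partial sums starting there are positive. Cutting just before each good position divides the circle into arcs, each with sum at least $1$. So at most $s$ positions are good. Given $S_m=s$, the law of the steps is invariant under rotation, and (4) follows. The same proof applies to the walk $-S$.

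Now let $0\le j\le J$. We have $|\Sigma(T_{2^j})|\le2^j$, and by (1) each further point at most doubles the number of sums. Hence
$$2^{-J}|\Sigma(T_{2^J})|\le2^{\,j-J+X_{j+1}+\dots+X_J}=2^{S_J-S_j}.$$
Take $j$ to be the first index at which $S_0,\dots,S_J$ attains its maximum. This means that
$$S_j-S_l>0\quad(0\le l<j),\qquad\qquad S_l-S_j\le0\quad(j<l\le J).$$
The first condition involves only the first $j$ steps, which we read in reverse order. The second condition and $S_J-S_j$ involve only the remaining steps. By independence,
$$\rho_J\le\sum_{j=0}^J\alpha_j\beta_{J-j},$$
where $\alpha_0=\beta_0=1$ and
$$\alpha_m=\mathbb P(S_1,\dots,S_m>0),\qquad\beta_m=\mathbb E\bigl[2^{S_m};\ S_1,\dots,S_m\le0\bigr].$$
Here $\mathbb E[Y;\mathcal B]$ means $\mathbb E[Y\mathbf 1_{\mathcal B}]$.

By (3) and (4), and since $\lambda<1$, for $m\ge1$ we have
$$\alpha_m\le\frac{p_m}m\sum_{s\ge1}s\lambda^s\ll r_m .$$
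For $\beta_m$, prepend a step $-1$ to the walk. This step has probability $1/2$, halves the weight $2^{S_m}$, and makes the walk strictly negative. By (3) and (4) for $-S$, and since $2\lambda>1$,
$$\frac{\beta_m}4\le\mathbb E\bigl[2^{S_{m+1}};\ S_1,\dots,S_{m+1}<0\bigr]\le\frac{p_{m+1}}{m+1}\sum_{s\ge1}s(2\lambda)^{-s}\ll r_m .$$
Therefore
$$\rho_J\ll2^{-\delta J}\sum_{j=0}^J(j+1)^{-3/2}(J-j+1)^{-3/2}\ll r_J,$$
because one of $j$ and $J-j$ is at least $J/2$, and $\sum k^{-3/2}$ converges.

### 4.2. The lower bound

**Second moment.** Condition on $X=(X_1,\dots,X_J)$. There are then $N=J+S_J$ points of $\Pi$ below $2^J$. We may generate them independently, taking $X_j$ labelled points with density $1/(\lambda y)$ in block $j$. The integer part of a point in block $j$ takes any given value with probability at most $2^{1-j}/\lambda<3\cdot2^{-j}$.

Let $t_1\le\dots\le t_N$ be the integer parts of these points, and put $t_0=0$ and $a_k=t_k-t_{k-1}$. Zero terms do not affect subset sums, so $\Sigma(T_{2^J})$ is the set of subset sums of $a_1,\dots,a_N$. Let $W$ count the ordered pairs $I,I'\subseteq\{1,\dots,N\}$ with
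$$\sum_{l\in I}a_l=\sum_{l\in I'}a_l.\tag{5}$$
By Cauchy–Schwarz, $|\Sigma(T_{2^J})|\ge4^N/W$.

There are $2^N$ pairs with $I=I'$. For each $1\le k\le N$, there are $2^{N+k-1}$ pairs with $\max(I\triangle I')=k$. Fix one of the latter, and let $j$ be the block containing the $k$th smallest point. Then $j$ is determined by $X$ and $k$, and $k\le j+S_j$.

For this pair, (5) has the form $t_k=f(t_1,\dots,t_{k-1})$, with $f$ depending only on $I$ and $I'$. If it holds, then one of the $X_j$ labelled points $y$ in block $j$ satisfies
$$\lfloor y\rfloor=f(t_1',\dots,t_{k-1}'),$$
where $t'_1\le\dots\le t'_{k-1}$ are the integer parts of the $k-1$ smallest points other than $y$. For each label, the right side is independent of $y$. So (5) has probability at most $3X_j2^{-j}$.

Summing over all pairs, and using $\sum_{1\le k\le j+S_j}2^{k-1}<2^{j+S_j}$, we get
$$\mathbb E[W\mid X]\le2^N(1+3D),\qquad\text{where}\quad D=\sum_{j=1}^JX_j2^{S_j}.$$
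By Jensen's inequality, $\mathbb E\bigl[\,|\Sigma(T_{2^J})|\bigm|X\bigr]\ge2^N/(1+3D)$. Keeping only the event $N=J-1$ gives
$$\rho_J\ge\frac16\,\mathbb E\Bigl[\frac1{1+D};\ S_J=-1\Bigr].\tag{6}$$

**Cyclic averaging.** Suppose $S_J=0$, so that $D>0$. Rotating $X$ so that $X_l$ comes last replaces $D$ by $2^{-S_l}D$. It therefore replaces $X_J/D$ by $X_l2^{S_l}/D$. These $J$ quantities sum to $1$, and the law of $X$ is invariant under rotation. Hence
$$\mathbb E\Bigl[\frac{X_J}D;\ S_J=0\Bigr]=\frac{p_J}J.\tag{7}$$

A Poisson variable $Y$ with mean $\lambda$ satisfies $\mathbb E[Yg(Y)]=\lambda\,\mathbb E[g(Y+1)]$ for every $g\ge0$. Apply this to $X_J$ in (7). When $S_J=-1$, increasing $X_J$ by $1$ changes the last term of $D$ from $X_J/2$ to $X_J+1$ and leaves the other terms unchanged. So $D$ increases by at least $1$, and
$$\frac{p_J}J\le\lambda\,\mathbb E\Bigl[\frac1{1+D};\ S_J=-1\Bigr]\le6\lambda\rho_J$$
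by (6). Now (3) gives $\rho_J\gg r_J$. This proves Proposition 3. ∎

## 5. Proof of the Theorem

**Part (b).** Let $2^K\le b<2^{K+1}$. Since $r_{J+1}\le2^{-\delta}r_J$, we have $\sum_{J>K}r_J\ll r_K$. Lemma 2 and Proposition 3 give $i(n,b)\asymp r_K\asymp\phi(b)$.

**Part (c).** The first inequality is in Lemma 1. For the second, write $F\in\mathcal M_n$ as $R^2G$, with $R,G$ monic and $G$ squarefree. Put $d=\deg R$. For given $d$ there are $q^d$ choices of $R$, and $G\in\mathcal M_{n-2d}$.

Every divisor of $F$ is a divisor of $R^2$ times a divisor of $G$. So if $F\in H(n,b)$, then $G$ has a divisor of degree $b-v$ for some $0\le v\le2d$. We use $h_q^*\le i$ when $d\le b/4$, and the trivial bound otherwise. This gives
$$h_q(n,b)\le i(n,b)+\sum_{1\le d\le b/4}q^{-d}\sum_{v=0}^{2d}i(n-2d,\,b-v)+\sum_{d>b/4}q^{-d}.$$
In the double sum, both $b-v$ and $(n-2d)-(b-v)$ are at least $b/2$. By (b) and the symmetry $i(m,k)=i(m,m-k)$, it follows that $i(n-2d,b-v)\ll\phi(b)$. Since $q^{-d}\le q^{-1}2^{1-d}$ for $d\ge1$,
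$$h_q(n,b)-i(n,b)\ll\frac1q\Bigl(\phi(b)\sum_{d\ge1}\frac{2d+1}{2^d}+2^{-b/4}\Bigr)\ll\frac{\phi(b)}q\ll\frac{i(n,b)}q .$$

**Part (a)** follows from (b) and (c). ∎
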